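\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\bA}{\mathbf A}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\appr}{appr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\cmp}{cmp}

\begin{document}

\title[Families of approximation types]{Families of approximation types over
arbitrary valued fields}
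\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuhlmann proved that the extensions of a valuation from $K$ to $K(x)$ correspond
bijectively to the approximation types of $x$ when $K$ is dense in its algebraic
closure. We remove the hypothesis on $K$ by approximating all polynomials in $x$: the
extensions correspond bijectively to the families of approximation types over $K$ that
satisfy three elementary axioms. Polynomials of degree at most $n$ suffice if and only if
the algebraic closure of the completion of $K$ has degree at most $n$ over the completion.
We also prove a realization theorem for rational functions of bounded degree, and we
compute for every extension the least degree of rational functions needed to determine it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All valuations in this paper are Krull valuations, of any rank and possibly trivial.
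Equivalent valuations are not distinguished. Further notation is collected in
Section~\ref{sectprel}.

Fix a valued field $(K,v_0)$, and let $\cV$ be the set of extensions of $v_0$ to the
rational function field $K(x)$. Our aim is to describe $\cV$ by means of balls in $K$.
We write $\Gamma$ for the divisible hull of $v_0K$, $K^c$ for the completion of $K$, and
$\tilde F$ for the algebraic closure of a field $F$. An extension $v\in\cV$ is
{\bf value-transcendental} if its value group is not contained in $\Gamma$,
{\bf residue-transcendental} if its residue field is transcendental over $Kv_0$, and
{\bf valuation-algebraic} otherwise.

Immediate extensions are traditionally studied through pseudo Cauchy sequences
\cite{Ka}. Kuhlmann \cite{Ku} replaces them by the {\it approximation type}
$\appr_v(x,K)$, which consists of the traces on $K$ of the open and closed balls around
$x$. He shows that $v\mapsto\appr_v(x,K)$ maps $\cV$ onto the set $\cA$ of non-trivial
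approximation types, and that this map is bijective if $K$ is dense in $\tilde K$, that
is, if $K^c$ is algebraically closed \cite[Theorems 1.1 and 1.2]{Ku}. Peruginelli and
Spirito \cite{PS} show that the same condition is necessary and sufficient for all
extensions to come from pseudo monotone sequences. Over a general field, Novacoski and
Silva de Souza \cite{NS} use approximation types to parametrize a subset of the
valuations. To reach all of them, one has used the chains of augmented valuations of
MacLane and Vaqui\'e \cite{M,V}, or the nests of discoids of Nart and Novacoski
\cite{NN}, which are built from balls in $\tilde K$.

We keep the balls in $K$ and approximate more elements. Let $P_n$ be the space of
polynomials in $K[x]$ of degree at most $n$, and set
\[
R_n\>:=\>\{f/g\mid f,g\in P_n,\ g\ne 0\}\>.
\]
Let $S$ be $K[x]$, $P_n$ or $R_n$, where $n\geq 1$. In Section~\ref{sectcoh} we define when
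a family $(\bA_t)_{t\in S}$ of approximation types over $K$ is {\it coherent}. There is
one axiom each for affine maps, sums and products, and the axioms do not mention any
extension of $v_0$. With $\cA(S)$ the set of coherent families, we obtain a map
\[
\cV\>\longrightarrow\>\cA(S)\>,\qquad v\,\mapsto\,(\appr_v(t,K))_{t\in S}\>.
\]
For $S=P_1$ this is Kuhlmann's map $\cV\to\cA$. We will prove:

\begin{theorem}\label{MT1}
For every valued field $(K,v_0)$, the map $\cV\to\cA(K[x])$ is a bijection.
\end{theorem}

\begin{theorem}\label{MT2}
For every valued field $(K,v_0)$ and every $n\geq 1$, the map $\cV\to\cA(R_n)$ is
surjective. Moreover, the following assertions are equivalent:
\sn a) $\cV\to\cA(P_n)$ is a bijection;
\sn b) $\cV\to\cA(R_n)$ is a bijection;
\sn c) all fibers of $\cV\to\cA(R_n)$ are finite;
\sn d) $[\widetilde{K^c}:K^c]\leq n$.
\end{theorem}

By the Artin--Schreier theorem, only three things can therefore happen. If $K^c$ is
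algebraically closed, degree $1$ suffices. If $K^c$ is real closed, degree $2$ is needed
and suffices. For all other valued fields, no bound on the degree is possible in
Theorem~\ref{MT1}. The case $n=1$ consists of \cite[Theorem 1.2]{Ku} and its converse, and
is the counterpart for approximation types of the theorem of Peruginelli and Spirito.

The same question can be asked for a single extension. The {\bf order} $\ord v$ of
$v\in\cV$ is the least $n\geq 1$ such that no other element of $\cV$ has the same image in
$\cA(R_n)$; it is $\infty$ if there is no such $n$. Call a monic nonconstant $\phi\in K[x]$
a {\bf key polynomial} for $v$ if $v(gh-r)>v(gh)$ whenever $g,h$ are nonzero of degree less
than $\deg\phi$ and $r$ is the remainder of $gh$ modulo $\phi$. In this case $\phi$ is
irreducible, and the values of the polynomials of smaller degree define a valuation on the
field $K_\phi:=K[x]/(\phi)$.

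\begin{theorem}\label{MT3}
Take $v\in\cV$, and let $m\leq\infty$ be the supremum of the degrees of its key
polynomials.
\sn
1) If $v$ is valuation-algebraic, then $\ord v=m$.
\sn
In all other cases $m$ is finite, and among the key polynomials of degree $m$ there is one,
say $\phi$, of maximal value $\beta$. Let $\Delta$ be the value group and $\kappa$ the
residue field of $K_\phi$.
\sn
2) If $\beta\in\Gamma$ and $e$ is the order of $\beta$ modulo $\Delta$, then
$\ord v=em\,[\tilde\kappa:\kappa]$.
\sn
3) If $\beta\notin\Gamma$ and $\beta$ is smaller than some element of $\Gamma$, then
$\ord v=km$. Here $k$ is the least positive integer (or $\infty$ if there is none) such that
for every $\gamma\in\Gamma$, the closed interval between $\beta$ and $\gamma$ meets
$\Delta_k:=\bigcup_{j=1}^k\frac1j\Delta$.
\sn
4) If $\beta>\Gamma$, then $\ord v=[K^c(a):K^c]$, where $a$ is the image of $x$ in the
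completion of $K_\phi$.
\sn
If $n<\ord v$, then infinitely many extensions have the same image in $\cA(R_n)$ as $v$.
If $\ord v=n<\infty$, then $v$ is also determined by its image in $\cA(P_{2n-1})$, and the
bound $2n-1$ is best possible.
\end{theorem}

Theorems~\ref{MT1}, \ref{MT2} and~\ref{MT3} are proved in Sections~\ref{sectMT1},
\ref{sectMT2} and~\ref{sectMT3}. Corollary~\ref{corone} lists the approximation types that
are realized by only one extension. For $P_n$ in place of $R_n$, surjectivity holds when
$v_0K$ is divisible but fails in general (Example~\ref{exP4}); we do not describe the image
in the remaining cases.

Several of our tools are known. Key polynomials and augmented valuations are due to MacLane
and Vaqui\'e. Their treatment through Euclidean division, and the use of partially
multiplicative valuations, follow Leloup \cite{L}. The additional difficulty in
Section~\ref{sectpartial} is that we are given only an ordering of the values on $P_n$,
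with no value group and no ambient valuation. Extensions with values in $\Gamma$ are
compared through the traces of their valuation rings on $K[x]$ by Chang and Peruginelli
\cite[\S3.2]{CP}, and for these extensions the injectivity in Theorem~\ref{MT1} is not new.
Such traces in bounded degree are used by Hrushovski and Loeser \cite{HL} to code stably
dominated types. The behaviour of extensions to $K(x)$ under completion of $K$ is studied
by Dutta \cite{D}.

\section{Preliminaries}\label{sectprel}
For $v\in\cV$ we view $\Gamma$ inside the divisible hull of $vK(x)$. If $T$ is a set of
values, then $\beta>T$ means that $\beta>\tau$ for all $\tau\in T$. Two maps $w,w'$ into
totally ordered sets {\bf order a set alike} if $wf\leq wg\Leftrightarrow w'f\leq w'g$ for
all $f,g$ in that set.

\subsection{Signs and cuts}
For $s,s'\in\{-1,0,1\}$ we set
\[
s\boxplus s'\>:=\>\begin{cases}\{-1,0,1\}&\text{if }ss'=-1,\\
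\{\sgn(s+s')\}&\text{otherwise.}\end{cases}
\]
Thus $\sgn(\alpha+\alpha')\in\sgn\alpha\boxplus\sgn\alpha'$ in every ordered abelian group.

A {\bf position} is a non-increasing function $\Gamma\to\{-1,0,1\}$ with at most one zero;
these are the quasi-cuts of \cite{KN}. The pointwise order on positions is total. An
element $\alpha$ of an ordered abelian group containing $\Gamma$ has the position
$[\alpha]:\gamma\mapsto\sgn(\alpha-\gamma)$. We identify $\gamma\in\Gamma$ with $[\gamma]$.
The other positions are the cuts in $\Gamma$. Every cut is of the form $[\alpha]$, and the
ordering of $\Gamma\oplus\Z\alpha$ depends only on the cut \cite[Lemma 2.5]{Ku}.

The next lemma is a variant of the description of the finite sequences
$(\lfloor k\beta\rfloor)_{k\leq N}$ by Graham, Lin and Lin \cite{GLL}.

\begin{lemma}\label{euclid}
Take a subgroup $\Delta$ of $\Gamma$ and a map
$s:\{0,\ldots,N\}\times\Delta\to\{-1,0,1\}$ such that $s(0,\gamma)=-\sgn\gamma$ and
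\begin{equation}\label{sadd}
s(k+l,\gamma+\delta)\>\in\>s(k,\gamma)\boxplus s(l,\delta)\qquad\text{for }k+l\leq N\>.
\end{equation}
Then there is $\beta$ in an ordered abelian group containing $\Gamma$ such that
$s(k,\gamma)=\sgn(k\beta-\gamma)$ for all $k$ and $\gamma$.
\end{lemma}
\begin{proof}
We claim: if $k,l\geq1$, $l\gamma\geq k\delta$ and $s(k,\gamma)\geq0\geq s(l,\delta)$, then
$l\gamma=k\delta$ and both signs are $0$. We use induction on $k+l$. If $k=l$, the claim
follows from $s(k,\gamma)\in s(k,\delta)\boxplus s(0,\gamma-\delta)$. If $k>l$, then
(\ref{sadd}) forces $s(k-l,\gamma-\delta)\geq0$, and the induction hypothesis applies to
$(k-l,\gamma-\delta)$ and $(l,\delta)$. If $k<l$, then (\ref{sadd}) forces
$s(l-k,\delta-\gamma)\leq0$, and the induction hypothesis applies to $(k,\gamma)$ and
$(l-k,\delta-\gamma)$. In both cases it yields $l\gamma=k\delta$ and two zero signs, and
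(\ref{sadd}) shows that the third sign is zero too.

If $s(k,\gamma)=0$ for some $k\geq1$, then by the claim, $\beta=\gamma/k$ is as required.
Otherwise, the claim shows that every quotient $\gamma/k$ with $s(k,\gamma)=1$ is smaller
than every quotient $\delta/l$ with $s(l,\delta)=-1$. We let $\beta$ realize a cut in
$\Gamma$ that separates the two sets.
\end{proof}

\subsection{Valuations defined by $\phi$-expansions}
Take a monic $\phi\in K[x]$ of degree $m\geq1$, and identify the vector space
$K_\phi=K[x]/(\phi)$ with $P_{m-1}$. For nonzero $g,h\in P_{m-1}$ we write
\begin{equation}\label{div}
gh\>=\>q\phi+r\qquad\text{with }q,r\in P_{m-1}\>.
\end{equation}
Suppose that $\nu$ is a map on $P_{m-1}$ which extends $v_0$, sends the nonzero elements
into an ordered abelian group, satisfies the ultrametric inequality, and satisfies
$\nu r=\nu g+\nu h$ in (\ref{div}). Then $\phi$ is irreducible and $\nu$ is a valuation on
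the field $K_\phi$, so its value group lies in $\Gamma$. Two such valuations that order
$P_{m-1}$ alike are equal. We set
\[
T(\phi,\nu)\>:=\>\{\nu r-\nu q\mid g,h,q,r\text{ as in (\ref{div}), }q\neq0\}\>.
\]
This set is empty if $m=1$. A {\bf $\phi$-monomial} is a polynomial $c\phi^i$ with
$0\ne c\in P_{m-1}$. For $\beta>T(\phi,\nu)$ in an ordered abelian group containing
$\Gamma$, define $\mu=[\phi,\nu,\beta]$ by
\[
\mu f\>:=\>\min_i\,(\nu c_i+i\beta)\qquad\text{for }f=\sum_i c_i\phi^i,\ c_i\in P_{m-1}\>.
\]
For $f\neq0$, let $\ell(f)$ be the largest $i$ at which the minimum is attained. The
following lemma goes back to \cite{M}.

\begin{lemma}\label{aug}
The map $\mu$ defines an element of $\cV$ for which $\phi$ is a key polynomial, and
$\ell(ff')=\ell(f)+\ell(f')$.
\end{lemma}
\begin{proof}
The ultrametric inequality is clear. By (\ref{div}),
$g\phi^i\cdot h\phi^j=r\phi^{i+j}+q\phi^{i+j+1}$. The first summand has value
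$\mu(g\phi^i)+\mu(h\phi^j)$, and the second has larger value. So when we multiply out
$ff'$, all terms have value at least $\mu f+\mu f'$. Equality holds only for the first
summands that come from two monomials of minimal value. There is exactly one such term with
exponent $\ell(f)+\ell(f')$, and none with a larger exponent. The assertions follow.
\end{proof}

\subsection{Graded rings}
For $\mu\in\cV$, let $G_\mu$ be the graded ring of $(K[x],\mu)$, and let $\ini f$ be the
initial form of $f\neq0$. The ring $G_\mu$ is a domain. As it is graded by an ordered group,
every homogeneous non-unit lies in a homogeneous prime ideal. The next two lemmas are
standard (compare \cite{N}); we include the proofs.

\begin{lemma}\label{prime}
Take a nonzero homogeneous prime ideal $\fp$ of $G_\mu$ and a monic $\chi$ of least degree
$d$ with $\ini\chi\in\fp$.
\sn
1) If $\ini f\in\fp$ and $r$ is the remainder of $f$ modulo $\chi$, then $\mu r>\mu f$.
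\sn
2) The restriction of $\mu$ to $P_{d-1}$ is a valuation on $K_\chi$, and
$\mu\chi\geq T(\chi,\mu)$.
\end{lemma}
\begin{proof}
Write $0\neq f=q\chi+r$, and read this equation in the homogeneous component of degree
$\lambda=\min\{\mu f,\mu(q\chi),\mu r\}$. The class of $q\chi$ lies in $\fp$, whereas
$\ini r\notin\fp$ if $r\neq0$. Hence either $\mu r>\lambda=\mu f$ and $\ini f\in\fp$, or
$\mu r=\mu f\leq\mu(q\chi)$ and $\ini f\notin\fp$. This proves 1). If $f=gh$ with nonzero
$g,h\in P_{d-1}$, then we are in the second case, which proves 2).
\end{proof}

Now let $\mu=[\phi,\nu,\beta]$ and $m=\deg\phi$. The number $\ell(f)$ depends only on
$\ini f$, so by Lemma~\ref{aug} it is $0$ if $\ini f$ is a unit. Since
$\ini g\cdot\ini h=\ini r$ in (\ref{div}), the initial forms of the nonzero elements of
$P_{m-1}$ form a group of units. Those of degree $0$, together with $0$, form a copy of the
residue field $\kappa$ of $K_\phi$.

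\begin{lemma}\label{graded}
Assume that $\beta\in\Gamma$ has order $e$ modulo $\nu K_\phi$. Choose $b\in P_{m-1}$ with
$\nu b=e\beta$ and set $y=(\ini\phi)^e/\ini b$.
\sn
1) Every $\ini f$ is a unit times $(\ini\phi)^iF(y)$, for some $i\geq0$ and some nonzero
$F\in\kappa[Y]$ with $em\deg F\leq\deg f$.
\sn
2) For every monic $F\in\kappa[Y]$ of degree $s$ there is a monic $\psi_F\in K[x]$ of degree
$ems$ with $\ini\psi_F=(\ini b)^sF(y)$. In particular, $y$ is transcendental over $\kappa$,
and $\mu$ is residue-transcendental.
\end{lemma}
\begin{proof}
1): The element $\ini f$ is the sum of the initial forms of the monomials of minimal value
in $f$. Their exponents are congruent modulo $e$ and at most $(\deg f)/m$. Factor out the
one of least exponent.
\sn
2): For $F=Y^s+\sum_{j<s}a_jY^j$, take $\psi_F=\phi^{es}+\sum_{j<s}c_j\phi^{ej}$. Here
$c_j=0$ if $a_j=0$, and otherwise $c_j\in P_{m-1}$ has initial form $a_j(\ini b)^{s-j}$.
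\end{proof}

\subsection{Finite extensions of the completion}

\begin{lemma}\label{compl}
1) If $F$ is a field and $[\tilde F:F]$ exceeds the real number $\rho$, then there are
infinitely many monic irreducible polynomials over $F$ of degree $>\rho$.
\sn
2) Take a finite valued field extension $(K^c(a),\nu)$ of $K^c$ of degree $d>n$. Then
infinitely many $v\in\cV$ satisfy $vf=\nu f(a)$ for all $f\in P_n$.
\end{lemma}
\begin{proof}
1): This is clear if $F$ is finite. If $F$ is infinite, it suffices to find one element of
degree $>\rho$ and to translate it by the elements of $F$. If $F$ is perfect, use the
primitive element theorem. Otherwise, take a $p^j$-th root of an element of
$F\setminus F^p$, where $p$ is the characteristic.
\sn
2): If $v_0$ is trivial, take the $\chi$-adic valuations for the irreducible $\chi$ of
degree $>n$. Assume that $v_0$ is non-trivial. Let $\psi$ be the minimal polynomial of $a$
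over $K^c$, and identify $K^c(a)$ with the polynomials over $K^c$ of degree $<d$. Let
$u(g)$ be the least value of a coefficient of $g$. A finite-dimensional Hausdorff
topological vector space over a complete, non-trivially valued field carries the product
topology \cite[Chapter VI, \S5.2, Proposition 4]{Bou}. By scaling, we obtain
$\gamma\in v_0K$ with $u(g)-\gamma\leq\nu g\leq u(g)+\gamma$ for all $g$ of degree $<d$.
The quotient $q$ in $gh=q\psi+r$ is bilinear in $g$ and $h$. So after enlarging $\gamma$,
we also have that $u(q)\geq u(g)+u(h)-\gamma$. Hence $4\gamma\geq T(\psi,\nu)$.

For every $\beta\in v_0K$ with $\beta>4\gamma$, Lemma~\ref{aug} now yields a valuation
$[\psi,\nu,\beta]$ on $K^c(x)$. Its restriction to $K(x)$ has the required property. Given
$\beta<\beta'$, a monic $g\in K[x]$ of degree $d$ close enough to $\psi$ receives the values
$\beta$ and $\beta'$, respectively. So the restrictions are distinct.
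\end{proof}

\section{Coherent families and partial valuations}
\subsection{Definition of coherent families}\label{sectcoh}
In accordance with \cite[Lemma 3.1]{Ku}, we treat an {\bf approximation type} $\bA$ over $K$
as a family of sets $\bA_\gamma$ ($\gamma\in v_0K\cup\{\infty\}$) and $\bA^\circ_\gamma$
($\gamma\in v_0K$). Each of them is empty or a ball in $K$ of radius $\gamma$, closed in the
first case and open in the second, and
$\bA_\gamma\supseteq\bA_\gamma^\circ\supseteq\bA_\delta$ for $\gamma<\delta$. The type is
{\bf non-trivial} if $\bA_\infty=\emptyset$. For $\bA=\appr_v(t,K)$ we have that
\[
\bA_\gamma=\{c\in K\mid v(t-c)\geq\gamma\}\>,\qquad
\bA^\circ_\gamma=\{c\in K\mid v(t-c)>\gamma\}\>.
\]
For $c\in K^\times$ and $d\in K$, the type $c\bA+d$ is obtained by applying $z\mapsto cz+d$
to all balls and adding $v_0c$ to their radii. We set $\sgn\bA=1$ if $0\in\bA_0^\circ$,
$\sgn\bA=0$ if $0\in\bA_0\setminus\bA_0^\circ$, and $\sgn\bA=-1$ otherwise. Thus
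$\sgn\appr_v(t,K)=\sgn vt$.

Let $S$ be $K[x]$, $P_n$, $R_n$ or $K(x)$. A family $(\bA_t)_{t\in S}$ of approximation
types is {\bf coherent} if for all $t,u\in S$:
\sn
{\bf (C1)} $\bA_t$ equals $\appr_{v_0}(t,K)$ if $t\in K$ and is non-trivial otherwise, and
$\bA_{ct+d}=c\bA_t+d$ for all $c\in K^\times$ and $d\in K$;
\sn
{\bf (C2)} $\sgn\bA_{t+u}\geq\min\{\sgn\bA_t,\sgn\bA_u\}$ if $t+u\in S$;
\sn
{\bf (C3)} $\sgn\bA_{tu}\in\sgn\bA_t\boxplus\sgn\bA_u$ if $tu\in S$.
\sn
The family attached to any $v\in\cV$ is coherent. A coherent family on $P_1$ is determined
by $\bA_x$, and by \cite[Theorem 1.1]{Ku} every non-trivial type occurs as $\bA_x$. This
identifies $\cA(P_1)$ with $\cA$.

A {\bf sign function} on $S$ is a map $\sigma:S\to\{-1,0,1\}$ such that
$\sigma(c)=\sgn v_0c$ for $c\in K$ (so $\sigma(0)=1$), and
\[
\sigma(t+u)\geq\min\{\sigma(t),\sigma(u)\}\>,\qquad
\sigma(tu)\in\sigma(t)\boxplus\sigma(u)
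\]
whenever the arguments lie in $S$. We say that $v\in\cV$ {\bf realizes} $\sigma$ if
$\sigma(t)=\sgn vt$ for all $t\in S$.

\begin{lemma}\label{signs}
Setting $\sigma(t)=\sgn\bA_t$ defines a bijection from $\cA(S)$ to the set of sign functions
on $S$. The family is the image of $v\in\cV$ if and only if $v$ realizes $\sigma$.
\end{lemma}
\begin{proof}
Clearly $\sigma$ is a sign function. By (C1), if $v_0d=\gamma\neq\infty$, then
\[
(\bA_t)_\gamma=\{c\mid\sigma(\tfrac{t-c}d)\geq0\}\>,\quad
(\bA_t)^\circ_\gamma=\{c\mid\sigma(\tfrac{t-c}d)=1\}\>,\quad
(\bA_t)_\infty=\{t\}\cap K\>.
\]
So $\sigma$ determines the family, which also proves the second assertion. Conversely, use
these formulas as a definition for any sign function $\sigma$. By the rule for products, the
sets are independent of $d$ and nested, and $\sigma(-t)=\sigma(t)$. By the rule for sums,
each set is empty or a ball of the required kind. Axioms (C1)--(C3) are then immediate.
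\end{proof}

\subsection{Partial valuations}
A {\bf partial valuation} on $P_n$ is a map $w$ from $P_n$ to a totally ordered set such
that:
\sn
{\bf (V1)} $wf<w0$ for $f\neq0$, and $w$ and $v_0$ order $K$ alike;
\sn
{\bf (V2)} $w(f+g)\geq\min\{wf,wg\}$;
\sn
{\bf (V3)} $wf\leq wg\Leftrightarrow w(fh)\leq w(gh)$ whenever $h\neq0$ and $fh,gh\in P_n$.
\sn
As usual, $w(-f)=wf$, and equality holds in (V2) if $wf\neq wg$.

Take a sign function $\sigma$ on $R_n$. Since $0=\sigma(1)\in\sigma(t)\boxplus\sigma(1/t)$,
we have that $\sigma(1/t)=-\sigma(t)$ for $t\neq0$. The identities $f/h=(f/g)(g/h)$ and
$(f+g)/g=f/g+1$ now show that
\begin{equation}\label{sigmaw}
wf\geq wg\>:\Longleftrightarrow\>\sigma(f/g)\geq0\qquad(f,g\in P_n\setminus\{0\})
\end{equation}
defines a partial valuation, with $w0$ as largest value. An extension $v$ realizes $\sigma$
if and only if $v$ and $w$ order $P_n$ alike. In particular, the fiber of $\cV\to\cA(R_n)$
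through $v$ is
\[
\cF_n(v)\>:=\>\{v'\in\cV\mid v\text{ and }v'\text{ order }P_n\text{ alike}\}\>.
\]

\subsection{Key polynomials for partial valuations}\label{sectpartial}
Fix a partial valuation $w$ on $P_n$. A monic irreducible $\phi$ of degree $m\leq n$ is a
{\bf key polynomial} for $w$ if there is an extension $\nu$ of $v_0$ to $K_\phi$ such that:
\sn
{\bf (K1)} $w$ and $\nu$ order $P_{m-1}$ alike;
\sn
{\bf (K2)} $wc<w\phi$ for every $c\in P_{m-1}$ with $\nu c\in T(\phi,\nu)$.
\sn
Then $\nu$ is unique. These conditions involve only the restriction of $w$ to $P_m$. All
monic linear polynomials satisfy them.

\begin{lemma}\label{monomials}
Take a key polynomial $\phi$ of degree $m$ for $w$.
\sn
1) If $gh\in P_n$ in (\ref{div}), then $w(gh)=wr<w(q\phi)$.
\sn
2) There is $\beta>T(\phi,\nu)$ such that $[\phi,\nu,\beta]$ and $w$ order the
$\phi$-monomials in $P_n$ alike.
\end{lemma}
\begin{proof}
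1): We use induction on $\deg gh$ and may assume that $q\neq0$. Choose $c\in P_{m-1}$ with
$qc\equiv r$ modulo $\phi$. Then $\nu c\in T(\phi,\nu)$, so $w(qc)<w(q\phi)$ by (K2) and
(V3). As $\deg qc<\deg q\phi=\deg gh$, the induction hypothesis gives $w(qc)=wr$. The
assertion follows.
\sn
2): Let $\cmp(f,g)$ be $-1$, $0$ or $1$ according as $wf<wg$, $wf=wg$ or $wf>wg$. Set
$N=\lfloor n/m\rfloor$ and $\Delta=\nu K_\phi$. For $0\leq k\leq N$ and $\gamma\in\Delta$,
define $s(k,\gamma)=\cmp(\phi^k,d)$, where $d\in P_{m-1}$ and $\nu d=\gamma$. For monomials
in $P_n$ with exponents $k\geq l$, we claim that
\begin{equation}\label{cmp}
\cmp(c\phi^k,c'\phi^l)\>=\>s(k-l,\nu c'-\nu c)\>.
\end{equation}
By (V3) we may assume that $l=0$. The case $k=0$ is (K1). If $k>0$, choose $d\in P_{m-1}$
with $cd\equiv c'$ modulo $\phi$. Since $\deg cd<\deg c\phi\leq n$, part 1) gives
$wc'=w(cd)$. Cancelling $c$ proves (\ref{cmp}).

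Now we check (\ref{sadd}). It is clear for $k=l=0$, so by symmetry we may assume that
$k\geq1$. Choose $d,d'\in P_{m-1}$ of values $\gamma$ and $\gamma+\delta$. The monomials
$\phi^{k+l}$, $d\phi^l$ and $d'$ lie in $P_n$, and by transitivity,
\[
\cmp(\phi^{k+l},d')\>\in\>\cmp(\phi^{k+l},d\phi^l)\boxplus\cmp(d\phi^l,d')\>.
\]
By (\ref{cmp}) this is (\ref{sadd}). Take $\beta$ from Lemma~\ref{euclid}. Then (K2) shows
that $\beta>T(\phi,\nu)$, and (\ref{cmp}) yields our assertion.
\end{proof}

Let $\mu=[\phi,\nu,\beta]$ be as in part 2). For each $\phi$-monomial $M\in P_n$ we identify
$\mu M$ with $wM$. Then $\mu f\leq wf$ for all nonzero $f\in P_n$. We call $f$
{\bf $\phi$-regular} if $f=0$ or equality holds. This means that $wf$ is the least value of
a monomial in the $\phi$-expansion of $f$, so it does not depend on the choice of $\beta$.

If $g$ and $h$ are $\phi$-regular and $0\neq gh\in P_n$, then $gh$ is $\phi$-regular.
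Indeed, let $c\phi^i$ and $c'\phi^j$ be monomials of minimal value in $g$ and $h$, and let
$r$ be the remainder of $cc'$ modulo $\phi$. By (V3) and part 1) of the lemma,
$w(gh)=w(cc'\phi^{i+j})=w(r\phi^{i+j})=\mu(gh)$.

\begin{lemma}\label{next}
Let $\psi\in P_n$ be monic of least degree $d$ among the polynomials that are not
$\phi$-regular. Then $d\geq m$, and $\psi$ is a key polynomial for $w$ whose valuation on
$K_\psi$ is the restriction of $\mu$ to $P_{d-1}$.
\end{lemma}
\begin{proof}
Clearly $d\geq m$. We have that $\ell(\psi)>0$, since otherwise $\psi$ would have a unique
monomial of minimal value and be $\phi$-regular. So $\ini\psi$ lies in a homogeneous prime
ideal $\fp$ of $G_\mu$. Take $\chi$ as in Lemma~\ref{prime} and write $\psi=q\chi+r$. Then
$\mu r>\mu\psi=\mu(q\chi)$.

Suppose that $\deg\chi<d$. As $\chi$ is not constant, also $\deg q<d$. Hence $q$, $\chi$
and $q\chi$ are $\phi$-regular, and $w(q\chi)=\mu\psi<wr$. This gives $w\psi=\mu\psi$, a
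contradiction. So we may take $\chi=\psi$. By Lemma~\ref{prime}, $\mu$ defines a valuation
on $K_\psi$ with $\mu\psi\geq T(\psi,\mu)$. Since $w=\mu$ on $P_{d-1}$ and $w\psi>\mu\psi$,
conditions (K1) and (K2) hold.
\end{proof}

\begin{proposition}\label{complete}
Let $m$ be the largest degree of a key polynomial for $w$, and $\Phi$ the set of key
polynomials of degree $m$.
\sn
1) If $\phi$ has maximal value in $\Phi$, then every $f\in P_n$ is $\phi$-regular.
\sn
2) Assume that no element of $\Phi$ has maximal value. Then all $\phi\in\Phi$ have the same
map $\nu$ on $P_{m-1}$, and the valuation $\mu_\phi$ given by Lemma~\ref{monomials} is
unique, with $\mu_\phi(\phi)\in\Delta:=\nu K_\phi$. For every nonzero $f\in P_n$ and all
$\phi\in\Phi$ of sufficiently large value, the division $f=q\phi+r$ satisfies
$\nu r<\mu_\phi(q\phi)$. In particular, $f$ is $\phi$-regular.
\end{proposition}
\begin{proof}
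Take $\phi\in\Phi$. A monic $\psi$ of degree $m$ fails to be $\phi$-regular if and only if
$w\psi>w\phi$. In this case Lemma~\ref{next} shows that $\psi\in\Phi$, with the same
map $\nu$.
\sn
1): Otherwise, Lemma~\ref{next} and the maximality of $m$ would yield $\psi\in\Phi$ with
$w\psi>w\phi$.
\sn
2): Any two elements of $\Phi$ are exceeded in value by a third, so they have the same
$\nu$. Take $\phi,\phi'\in\Phi$ with $w\phi<w\phi'$. Then $w\phi=w(\phi-\phi')$, which
forces $\mu_\phi(\phi)=\nu(\phi-\phi')\in\Delta$. Thus all $\mu_\phi$ have value group
$\Delta$, and the identification of $\Delta$ with values of $w$ does not depend on $\phi$.
As $\mu_{\phi'}$ agrees with $\mu_\phi$ on $P_{m-1}$ and on $\phi$, we have that
$\mu_\phi\leq\mu_{\phi'}$ on $K[x]$. So $\phi$-regular polynomials are $\phi'$-regular.
Moreover, $\mu_\phi(\phi')<\mu_{\phi'}(\phi')$. It follows that for every nonzero
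$f=q\phi'+r$ with $r\in P_{m-1}$,
\begin{equation}\label{alt}
\nu r<\mu_{\phi'}(q\phi')\qquad\text{or}\qquad\mu_\phi f<\mu_{\phi'}f\>.
\end{equation}
Indeed, if the first inequality fails, then
$\mu_{\phi'}f=\mu_{\phi'}(q\phi')>\mu_\phi(q\phi')=\mu_\phi f$. For $f\in P_n$, the first
inequality implies that $f$ is $\phi'$-regular, and it must hold if $f$ is $\phi$-regular.
So it suffices to show that every $f\in P_n$ is $\phi$-regular for some $\phi\in\Phi$.

Suppose not, and take a monic counterexample $\psi$ of least degree $d$. Then $d>m$ by the
first paragraph of the proof. By (\ref{alt}), $\mu_\phi\psi<\mu_{\phi'}\psi$ whenever
$w\phi<w\phi'$. By the choice of $d$, the values of $w$ on $P_{d-1}\setminus\{0\}$ lie in
$\Delta$. Take nonzero $g,h\in P_{d-1}$ and write $gh=q\psi+r$ with $q,r\in P_{d-1}$. Choose
$\phi$ such that $g,h,q,r$ are $\phi$-regular, and $\phi'$ of larger value. If $q=0$, then
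$wr=\mu_\phi r=wg+wh$. If $q\neq0$, then
\[
\mu_{\phi'}(q\psi)\>>\>\mu_\phi(q\psi)\>\geq\>\min\{\mu_\phi(gh),\mu_\phi r\}
\>=\>\min\{\mu_{\phi'}(gh),\mu_{\phi'}r\}\>.
\]
Hence again $wr=wg+wh$, and $wr-wq<\mu_{\phi'}\psi<w\psi$. So $w$ defines a valuation on
$K_\psi$, and $\psi$ is a key polynomial of degree $d>m$. This is a contradiction.
\end{proof}

\section{Realization of coherent families}
\subsection{Proof of Theorem~\ref{MT1}}\label{sectMT1}
By Lemma~\ref{signs}, we have to show that every sign function $\sigma$ on $K[x]$ is
realized by exactly one $v\in\cV$.

For $f\in K[x]$ and $\gamma\in\Gamma$, choose $k\geq1$ and $c\in K$ with $v_0c=k\gamma$, and
set $\sigma_\gamma(f)=\sigma(f^k/c)$. This does not depend on the choices, because $\sigma$
is unchanged by taking powers and by multiplying with constants of value $0$. Using a common
exponent $k$, we find that
\begin{equation}\label{prod}
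\sigma_{\gamma+\delta}(fg)\>\in\>\sigma_\gamma(f)\boxplus\sigma_\delta(g)\>.
\end{equation}
With $g=1$ we see that $\sigma_\gamma(f)\leq0$ implies $\sigma_{\gamma+\delta}(f)=-1$ for
all $\delta>0$. So $\gamma\mapsto\sigma_\gamma(f)$ is a position, which we denote by $wf$.

If $s=\min\{\sigma_\gamma(f),\sigma_\gamma(g)\}\geq0$, then by (\ref{prod}), every term in
the binomial expansion of $(f+g)^k/c$ has sign at least $s$. Therefore
$w(f+g)\geq\min\{wf,wg\}$. As $w(-f)=wf$, equality holds if $wf\neq wg$. An extension $v$
realizes $\sigma$ if and only if $[vf]=wf$ for all $f\neq0$.

If $wf\in\Gamma$ for all $f\neq0$, then (\ref{prod}) gives $w(fg)=wf+wg$. So $w$ is a
valuation, and it is the only one that realizes $\sigma$.

Otherwise, take a monic $\phi$ of least degree $m$ with $w\phi\notin\Gamma$, and choose
$\alpha$ with $[\alpha]=w\phi$. Let $\nu$ be the restriction of $w$ to
$P_{m-1}\setminus\{0\}$, put $\nu0=\infty$, and set
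$\mu(\sum c_i\phi^i)=\min_i(\nu c_i+i\alpha)$. We show by induction on the degree that
\begin{equation}\label{horner}
wf\>=\>[\mu f]\qquad\text{for all }f\neq0\>.
\end{equation}
This is clear on $P_{m-1}$. Let $f=c_0+\phi g$ with $c_0\in P_{m-1}$ and $g\neq0$, and write
$\mu g=\delta+k\alpha$ with $\delta\in\Gamma$ and $k\geq0$. Every $\gamma\in\Gamma$ can be
written as $\delta+(k+1)\varepsilon$ with $\varepsilon\in\Gamma$. Then
$\sigma_\varepsilon(\phi)=\sgn(\alpha-\varepsilon)\neq0$, and by the induction hypothesis,
$\sigma_{\delta+k\varepsilon}(g)=\sgn k(\alpha-\varepsilon)$. These two signs are not
opposite, so (\ref{prod}) yields
\[
\sigma_\gamma(\phi g)\>=\>\sgn(\alpha-\varepsilon)\>=\>\sgn(\mu(\phi g)-\gamma)\>.
\]
Thus $w(\phi g)=[\mu(\phi g)]$, and this position is a cut. If $c_0\neq0$, it differs from
$wc_0\in\Gamma$, so $wf$ is the smaller of the two. This proves (\ref{horner}).

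Now take $g,h,q,r$ as in (\ref{div}). By (\ref{prod}), $w(gh)=\nu g+\nu h\in\Gamma$. By
(\ref{horner}), this element equals $\min\{\nu r,\nu q+\alpha\}$. Since
$\alpha\notin\Gamma$, we obtain that
\begin{equation}\label{keyineq}
\nu g+\nu h\>=\>\nu r\><\>\nu q+\alpha\>.
\end{equation}
So $\nu$ is a valuation on $K_\phi$ and $\alpha>T(\phi,\nu)$. By Lemma~\ref{aug},
$\mu=[\phi,\nu,\alpha]$ is a valuation, and by (\ref{horner}) it realizes $\sigma$.

Finally, assume that $v\in\cV$ satisfies $[vf]=wf$ for all nonzero $f\in P_m$. Then $v=\nu$
on $P_{m-1}$, and $v\phi$ induces the same cut in $\Gamma$ as $\alpha$. So we may identify
$v\phi$ with $\alpha$. The monomials in a $\phi$-expansion then have distinct values, whence
$v=\mu$. \qed

\begin{remark}
Theorem~\ref{MT1} does not extend to two variables. All monomial valuations on $K(x,y)$ with
$vx,vy>\Gamma$ give the same signs to the elements of $K[x,y]$, whether $vx<vy$ or $vx>vy$.
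\end{remark}

\subsection{Realization in bounded degree}

\begin{theorem}\label{realpart}
For every partial valuation $w$ on $P_n$ there is $v\in\cV$ such that $v$ and $w$ order
$P_n$ alike. Consequently, $\cV\to\cA(R_n)$ is surjective.
\end{theorem}
\begin{proof}
If $\sigma$ is a sign function on $K(x)$, then $\{t\mid\sigma(t)\geq0\}$ is a valuation ring
with maximal ideal $\{t\mid\sigma(t)=1\}$. So $\cV$ can be identified with the set of sign
functions on $K(x)$, which is closed in the compact space $\{-1,0,1\}^{K(x)}$.

Take a finite set $E\subset P_n$. The $v\in\cV$ for which $v$ and $w$ order $E$ alike form a
closed set. By Proposition~\ref{complete}, there is a key polynomial $\phi$ for which all
elements of $E$ are $\phi$-regular. So this closed set contains the valuation given by
Lemma~\ref{monomials}. The first assertion follows by compactness, and the second follows
from (\ref{sigmaw}) and Lemma~\ref{signs}.
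\end{proof}

\begin{corollary}\label{realdiv}
If $v_0K$ is divisible, then $\cV\to\cA(P_n)$ is surjective.
\end{corollary}
\begin{proof}
Take a sign function $\sigma$ on $P_n$. In Section~\ref{sectMT1} we can now always take
$k=1$ in the definition of $\sigma_\gamma$. So $wf$ is defined for $f\in P_n$, it satisfies
the ultrametric inequality, and (\ref{prod}) holds for products in $P_n$. If $wf\in\Gamma$
for all $f\neq0$, set $\mu=w$. Otherwise, define $\mu$ on $P_n$ as in that section. Then
(\ref{horner}) holds on $P_n$, and (\ref{keyineq}) holds when $gh\in P_n$. These are the
only products needed in the proof of Lemma~\ref{aug} to compute $\mu(ff')$ for $ff'\in P_n$.
In both cases, $\mu(ff')=\mu f+\mu f'$ whenever $ff'\in P_n$. Thus $\mu$ is a partial
valuation with $\sgn\mu f=\sigma(f)$, and Theorem~\ref{realpart} applies.
\end{proof}

\begin{example}\label{exP4}
For $K=\C((t))$, the map $\cV\to\cA(P_4)$ is not surjective. Let $\phi=x^2-t$, and let $\nu$
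be the extension of $v_0$ to $K_\phi$. Then $T(\phi,\nu)\leq1$, so we can form
$v=[\phi,\nu,\frac54]$. For $c_0,c_1\in P_1$ and $c_2\in K$, set
\[
u(c_0+c_1\phi+c_2\phi^2)\>=\>\min\{\nu c_0,\ \nu c_1+\tfrac54,\ v_0c_2+3\}\>.
\]
We show that $\sigma=\sgn u$ is a sign function. The map $u$ is ultrametric, satisfies
$u(cf)=v_0c+uf$ for $c\in K$, and agrees with $v$ on $P_3$. So we only have to consider
products $gh$ of degree $4$ with nonconstant factors. Let $g_0,h_0$ be their monic multiples.
If $u(g_0h_0)<3$, then $u(g_0h_0)$ and $v(g_0h_0)$ are equal or both lie strictly between
$2$ and $3$, so $\sigma(gh)=\sgn v(gh)$. Otherwise, $u(g_0h_0)=3$ and $v(g_0h_0)=\frac52$.
Monic polynomials of degree $1,2,3$ have value at most $\frac12,\frac54,\frac74$,
respectively, so $vg_0=vh_0=\frac54$. Hence $vg,vh\in\frac14+\Z$ and
$u(gh)=vg+vh+\frac12$. This has the sign of $vg$ and $vh$ whenever their signs agree.

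If $v'$ realized $\sigma$, then $\sigma(\phi^2/t^3)=0$ would give $v'\phi=\frac32$, hence
$v'x=\frac12$ and $v'(x\phi/t^2)=0$. But $\sigma(x\phi/t^2)=-1$.
\end{example}

\subsection{Proof of Theorem~\ref{MT2}}\label{sectMT2}
The surjectivity is Theorem~\ref{realpart}. Since $P_n\subset R_n$, it yields
a)$\Rightarrow$b). The implication b)$\Rightarrow$c) is trivial.
\sn
c)$\Rightarrow$d): If d) fails, then by part 1) of Lemma~\ref{compl}, $K^c$ has a simple
algebraic extension of degree $>n$. Part 2) of that lemma provides an infinite fiber.
\sn
d)$\Rightarrow$a): By the Artin--Schreier theorem, $K^c$ is algebraically closed or real
closed. So its value group $v_0K$ is divisible, and Corollary~\ref{realdiv} gives the
surjectivity.

Assume that $v,v'\in\cV$ have the same signs on $P_n$. As $\Gamma=v_0K$, we have that
$[vf]=[v'f]$ for all nonzero $f\in P_n$. If one of these positions is a cut, then $v=v'$ by
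the last paragraph of the proof of Theorem~\ref{MT1}. Otherwise $v=v'$ on $P_n$, and
$vx=v'x\in\Gamma$. Take a nonzero $f\in K[x]$. Over $K^c$ it is a product of polynomials of
degree at most $n$. Approximating them closely enough, we obtain that $f=g_1\cdots g_j+h$
with $g_1,\ldots,g_j\in P_n$, $vh>0$ and $v'h>0$. Hence
\[
\sgn vf\>=\>\sgn v(g_1\cdots g_j)\>=\>\sgn v'(g_1\cdots g_j)\>=\>\sgn v'f\>.
\]
By Theorem~\ref{MT1}, $v=v'$. \qed

\section{The order of an extension}
\subsection{Key polynomials of maximal degree}
Take $v\in\cV$. A key polynomial for $v$ of degree $d\leq n$, as defined in the
introduction, is clearly a key polynomial for the restriction of $v$ to $P_n$. The converse
follows from part 1) of Lemma~\ref{monomials}, applied to the restriction of $v$ to
$P_{2d}$. For such a polynomial $\phi$ we have that $\nu=v$ on $P_{d-1}$. We set
$v_\phi:=[\phi,\nu,v\phi]$, so that $v_\phi\leq v$ on $K[x]$. In particular:
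\begin{equation}\label{transfer}
\begin{gathered}
\text{if $v'\in\cF_n(v)$ and $\phi$ is a key polynomial for $v$ of degree $d\leq n$,}\\
\text{then $\phi$ is a key polynomial for $v'$, and $v'=v$ on $P_{d-1}$.}
\end{gathered}
\end{equation}
Call a key polynomial {\bf final} if it has maximal degree, and maximal value among the key
polynomials of that degree.

\begin{lemma}\label{final}
A key polynomial $\phi$ for $v$ is final if and only if $v=v_\phi$. A final key polynomial
exists if and only if $v$ is not valuation-algebraic.
\end{lemma}
\begin{proof}
If $\phi$ is final, then $v=v_\phi$ by part 1) of Proposition~\ref{complete}, applied for
all large $n$. Assume that $v=v_\phi$. Then $v\phi$ is maximal among the values of the monic
polynomials of the same degree. If there were a key polynomial of larger degree, then the
inverse $g$ of $\phi$ modulo that polynomial would satisfy $\ini(g\phi)=1$. This contradicts
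$\ell(\phi)=1$. So $\phi$ is final. Moreover, $v$ is value-transcendental if
$v\phi\notin\Gamma$, and residue-transcendental by Lemma~\ref{graded} otherwise.

Assume that there is no final key polynomial, and take nonzero $f,g\in K[x]$. There is a key
polynomial $\phi$ modulo which their remainders $f_0,g_0$ satisfy $v(f-f_0)>vf$ and
$v(g-g_0)>vg$. This is trivial if the degrees of the key polynomials are unbounded, and it
follows from part 2) of Proposition~\ref{complete} otherwise. Hence $vf=vf_0\in\Gamma$. If
$vf=vg$, choose $c$ of degree less than $\deg\phi$ with $cg_0\equiv f_0$ modulo $\phi$. Then
$f/g$ has the same residue as $c$. This residue lies in a copy of the residue field of
$K_\phi$, so it is algebraic over $Kv_0$.
\end{proof}

\subsection{Polynomials versus rational functions}

\begin{proposition}\label{twon}
If $v,v'\in\cV$ have the same signs on $P_{2n-1}$, then they order $P_n$ alike.
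\end{proposition}
\begin{proof}
Take nonzero $f,g\in P_n$. Assume first that $v(cg)=0$ for some $c\in P_{n-1}$. Then
$v'(cg)=0$ as well, and
\[
\sgn v(f/g)\>=\>\sgn v(cf)\>=\>\sgn v'(cf)\>=\>\sgn v'(f/g)\>.
\]
In general, Proposition~\ref{complete} provides a key polynomial $\phi$ for $v$, of degree
$d\leq n$, for which $f$ and $g$ are $\phi$-regular. If $k\,v\phi\in\nu K_\phi$ for some
integer $k$ with $1\leq k\leq n/d$, then $-vg$ is the value of a $\phi$-monomial of degree
less than $kd$, and we are done.

Otherwise, $\phi$-monomials in $P_n$ with distinct exponents have distinct values under $v$.
Comparing $c\phi^i$ with $c'\phi^j$ for $i\geq j$ amounts to comparing $c\phi^{i-j}$ with
$c'$. The first case applies to this pair, with the inverse of $c'$ modulo $\phi$ as
multiplier. So $v$ and $v'$ order the monomials in $P_n$ alike. Each of $f$ and $g$ then has
a unique monomial of minimal value, which is the same for $v$ and $v'$.
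\end{proof}

\subsection{Proof of Theorem~\ref{MT3}}\label{sectMT3}
In each case we show that $\cF_n(v)$ is infinite if $n$ is smaller than the asserted order,
and equal to $\{v\}$ otherwise. In cases 2)--4), Lemma~\ref{final} shows that $\phi$ exists
and that $v=[\phi,\nu,\beta]$. We begin with case 2).

\sn
2): We use the notation of Lemma~\ref{graded}. Assume that $n<em[\tilde\kappa:\kappa]$. By
Lemma~\ref{compl}, there are infinitely many monic irreducible $F\neq Y$ in $\kappa[Y]$ with
$em\deg F>n$. For each of them, $\ell(\psi_F)>0$, so $F(y)$ lies in a homogeneous prime
ideal $\fp$ of $G_v$. The ideal $\fp\cap\kappa[y]$ is generated by $F(y)$, so
$\ini\phi\notin\fp$. By part 1) of Lemma~\ref{graded}, $\psi_F$ has least degree among the
polynomials with initial form in $\fp$. Lemmas~\ref{prime} and~\ref{aug} now allow us to
form $[\psi_F,v,\beta']$ with $\beta'>\Gamma$. This valuation agrees with $v$ on $P_n$. The
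polynomials to which it gives a value $>\Gamma$ are the multiples of $\psi_F$, so distinct
$F$ yield distinct elements of $\cF_n(v)$.

Assume that $n\geq em[\tilde\kappa:\kappa]$ and take $v'\in\cF_n(v)$. By (\ref{transfer}),
$v'=v$ on $P_{m-1}$. Since $v\phi^e=vb$, also $v'\phi=\beta$. Hence $v'\geq v$ on $K[x]$,
and we obtain a homomorphism $G_v\to G_{v'}$. Its kernel is a homogeneous prime ideal, and
it contains $\ini f$ if and only if $v'f>vf$. In particular, it does not contain $\ini\phi$.
If $v'\neq v$, then by Lemma~\ref{graded} it contains $F(y)$ for some monic irreducible $F$,
of degree $s\leq[\tilde\kappa:\kappa]$. Then $\psi_F$ and $\phi^{es}$ lie in $P_n$ and have
equal values under $v$ but not under $v'$. This is a contradiction.

\sn
1): If $n<m$, take a key polynomial $\phi$ of degree $>n$. Then $v\phi\in\Gamma$ and
$v_\phi\in\cF_n(v)$. By Lemma~\ref{final} and case 2), $\cF_n(v)=\cF_n(v_\phi)$ is infinite.

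If $n\geq m$, take $v'\in\cF_n(v)$ and a nonzero $f\in K[x]$. By Lemma~\ref{final} and part
2) of Proposition~\ref{complete}, there is a key polynomial $\phi$ of degree $m$ with
$v\phi\in\nu K_\phi$ such that the division $f=q\phi+r$ satisfies $vr<v_\phi(q\phi)$. By
(\ref{transfer}), $v'=v$ on $P_{m-1}$, and hence also $v'\phi=v\phi$. Therefore
$v'(q\phi)\geq v_\phi(q\phi)>v'r$, and $v'f=vr=vf$.

\sn
3): Assume that $n<km$. If $n<m$, choose any $\gamma\in\Gamma$ with $\gamma>\beta$.
Otherwise, $N=\lfloor n/m\rfloor$ satisfies $1\leq N<k$, and we choose $\gamma\in\Gamma$
such that the closed interval between $\beta$ and $\gamma$ does not meet $\Delta_N$. In both
cases $\gamma>T(\phi,\nu)$, and $v'=[\phi,\nu,\gamma]$ and $v$ order the $\phi$-monomials in
$P_n$ alike. So $v'\in\cF_n(v)$. The order $e$ of $\gamma$ modulo $\Delta$ satisfies $em>n$,
so $\cF_n(v)=\cF_n(v')$ is infinite by case 2).

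Assume that $n\geq km$ and take $v'\in\cF_n(v)$. Then $v'=v$ on $P_{m-1}$. Comparing
$\phi^j$ with the elements of $P_{m-1}$ for $j\leq k$, we see that $v'\phi$ and $\beta$
induce the same cut in $\Delta_k$. By the choice of $k$, they induce the same cut in
$\Gamma$. As at the end of the proof of Theorem~\ref{MT1}, it follows that $v'=v$.

\sn
4): Set $d=[K^c(a):K^c]\leq m$. If $n<d$, then $vf=\nu f(a)$ for all $f\in P_n$, so
$\cF_n(v)$ is infinite by Lemma~\ref{compl}.

Assume that $n\geq d$, and take $v'\in\cF_n(v)$ and $f\in K[x]$. The value $vx$ is bounded
below by an element of $v_0K$, and hence so is $v'x$. Let $g\in K[x]$ be monic of degree $d$
and close to the minimal polynomial of $a$ over $K^c$ (equal to it if $v_0$ is trivial).
Write $f=qg+r$ with $r\in P_{d-1}$. The coefficients of $q$ are polynomials in those of $f$
and $g$. So there is $\gamma\in v_0K$ such that $vq\geq-\gamma$ and $v'q\geq-\gamma$ for all
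sufficiently close $g$. Choose such a $g$ with $\nu g(a)>\gamma$. Then $vg>\gamma$, and
hence $v'g>\gamma$. So $qg$ has positive value under both valuations, and
\[
\sgn vf\>=\>\sgn vr\>=\>\sgn v'r\>=\>\sgn v'f\>.
\]
By Theorem~\ref{MT1}, $v'=v$.

\smallskip
If $\ord v=n$, then by Proposition~\ref{twon}, $v$ is determined by its image in
$\cA(P_{2n-1})$. It remains to show that $2n-1$ cannot be lowered, which is obvious for
$n=1$. For $n\geq2$, take $K=\C((t))$ and $\phi=x^n-t$. The extension $\nu$ of $v_0$ to
$K_\phi$ agrees on $P_{n-1}$ with the valuation $[x,v_0,\frac1n]$, under which $\phi$ has
value $1$. Applying that valuation to (\ref{div}) shows that $T(\phi,\nu)\leq1$. Set
\[
v=[\phi,\nu,1+\tfrac1n]\qquad\text{and}\qquad v'=[\phi,\nu,1+\tfrac3{2n}]\>.
\]
By case 2), $\ord v=n$. Every $f\in P_{2n-2}$ has the form $c_0+c_1\phi$ with
$c_0\in P_{n-1}$ and $c_1\in P_{n-2}$. If $c_1\neq0$, then $\nu c_1\in\frac jn+\Z$ with
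$0\leq j\leq n-2$. So $v(c_1\phi)$ and $v'(c_1\phi)$ lie strictly between the same two
consecutive integers. Hence $v$ and $v'$ have the same signs on $P_{2n-2}$, although
$v\neq v'$. \qed

\subsection{Approximation types with a unique realization}
We return to Kuhlmann's map $\cV\to\cA$ and use the terminology of \cite[Section 3]{Ku}.

\begin{corollary}\label{corone}
A non-trivial approximation type $\bA$ equals $\appr_v(x,K)$ for exactly one $v\in\cV$ if
one of the following holds:
\sn a) $\bA$ is immediate, and it is transcendental or has support $v_0K$;
\sn b) $\bA$ is residue-extending and $Kv_0$ is algebraically closed;
\sn c) $\bA$ is value-extending and no element of $\Gamma$ realizes the cut
$(\supp\bA,\,v_0K\setminus\supp\bA)$.
\sn
In all other cases there are infinitely many such $v$.
\end{corollary}
\begin{proof}
By Proposition~\ref{twon} with $n=1$, the fibers of $\cV\to\cA$ are the sets $\cF_1(v)$. By
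Theorem~\ref{MT3}, each has one or infinitely many elements. We now use
\cite[Theorem 4.1]{Ku}. It states that the types in a) have a unique realization, and that
every other immediate type has both a value-transcendental and a residue-transcendental
realization. It also states that a residue-extending type is realized by some
$[x-b,v_0,\beta]$ with $\beta\in v_0K$, and a value-extending type by some $[x-b,v_0,\beta]$
where $\beta\notin\Gamma$ realizes the cut in c). By Theorem~\ref{MT3}, these valuations
have order $1$ exactly under conditions b) and c), respectively.
\end{proof}

\end{document}
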